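# Spectral Submanifolds of Damped Continua: Existence, Uniqueness and a Critical Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral submanifold (SSM) is the smoothest invariant manifold tangent to a group of vibration modes. Its existence and uniqueness theory requires a finite spectral quotient, which a continuum with Rayleigh damping never has. We show that such a continuum has at most one $C^\infty$ invariant manifold over a nonresonant group of modes, and we replace the spectral quotient by a resonance index computed from the linear spectrum. For a single mode, an SSM exists for every analytic nonlinearity if and only if this index is finite. The index is finite for almost every damping if the number of stiffness eigenvalues below $\mu$ is $O(\mu^p)$ with $p<1$. In particular, rods and von Kármán plates of arbitrary smooth shape have unique analytic SSMs for almost every damping. The exponent $p=1$ of planar elasticity is critical for this conclusion. In almost every three-dimensional box, there is a nonlocal analytic nonlinearity for which no SSM exists at almost any damping.

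## 1 Introduction

Invariant manifolds that continue linear vibration modes into the nonlinear regime were proposed by Shaw and Pierre, first for discrete systems [1] and then for continua [2]. A damped system typically has infinitely many of them. Haller and Ponsioen [3] resolve this ambiguity in finite dimensions by selecting the smoothest one, which they call a spectral submanifold (SSM). Building on Cabré, Fontich and de la Llave [4], they show that the SSM exists under finitely many nonresonance conditions and is unique in the class $C^{\sigma+1}$. The spectral quotient $\sigma$ compares the fastest decay rate outside the selected modes with the slowest rate among them.

Most structures to which this theory is applied are continua with Rayleigh damping. Their decay rates are unbounded, so $\sigma=\infty$. Krack et al. [5], following Touzé, list this among the limitations of the SSM concept. Kogelbauer and Haller [6] obtain a unique SSM for a beam with bounded decay rates, but exclude viscoelastic damping. Buza [7] and Buza and Haller [8] allow unbounded decay rates in fluids and solids, respectively. Their slow manifolds are only shown to be finitely smooth and are not unique. Gonzalez et al. [9] restrict their computations for parabolic equations to unstable manifolds, because stable ones involve infinitely many nonresonance conditions. The treatment of exact resonances by Kogelbauer and de la Llave [10] is finite-dimensional.

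A separate line of work extends the small-divisor theory of Siegel [11] to infinite dimensions (see Zehnder [12], Nikolenko [13] and Massetti et al. [14]). Its hypotheses involve combinations of all eigenvalues. Here, as in the finite-dimensional theorem of Pöschel [15], only combinations of the selected eigenvalues will matter.

Excluding exact resonances is not enough. Consider the system
$$
\dot y_1=-y_1,\qquad \dot y_n=-(n+\delta_n)y_n+y_1y_{n-1},\quad n\ge2, \tag{1}
$$
on $\ell^2$, with $0<\delta_n<1$. Each finite truncation has the analytic SSM $y_n=y_1^n/(\delta_2\cdots\delta_n)$. If $\delta_n\to0$, however slowly, this sequence is unbounded for every $y_1\ne0$. The full system then has no $C^\infty$ invariant curve tangent to the $y_1$ axis.

Here we determine when this happens in a Rayleigh-damped continuum. We prove uniqueness in the class $C^\infty$ (Theorem 1) and give an existence criterion that is necessary and sufficient for one mode (Theorem 2). We verify the criterion for almost every damping below a critical density of the spectrum (Theorem 3), and show that it can fail at and above that density (Theorem 4). We also treat periodic forcing (Theorem 5) and bound the error of truncated expansions where convergence is not guaranteed (Theorem 6).

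## 2 Set up

We consider the equation
$$
\ddot q+(\alpha+\beta K)\dot q+Kq=F(q,\dot q),\qquad \alpha,\beta>0, \tag{2}
$$
on an infinite-dimensional real Hilbert space $H$. The stiffness operator $K$ is self-adjoint and positive definite, with orthonormal eigenbasis $\varphi_l$ and eigenvalues $\mu_1\le\mu_2\le\dots\to\infty$.

Let $N(\mu)$ be the number of *distinct* eigenvalues not exceeding $\mu$. We say that $K$ has *Weyl exponent* $p$ if $N(\mu)\le C\mu^p$. An elliptic operator of order two or four on a $d$-dimensional body has exponent $d/2$ or $d/4$, respectively.

In the variable $x=(Kq,\dot q)\in\mathcal X=H\times H$, equation (2) becomes
$$
\dot x=Ax+f(x),\qquad A=\bigoplus_l A_l,\quad A_l=\begin{pmatrix}0&\mu_l\\-1&-\alpha-\beta\mu_l\end{pmatrix},\quad f=(0,F). \tag{3}
$$
The block $A_l$ acts on $x_l=(\mu_lq_l,\dot q_l)$. Solutions are continuous curves in $\mathcal X$ that satisfy every modal equation or, equivalently, the variation of constants formula. For $\theta\in[0,1]$, we put $\|x\|_\theta=\|K^{\theta-1}x\|$.

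**Definition 1.** The nonlinearity $F$ has *order* $\theta$ if $F(x)=\sum_{j\ge2}F_j(x,\dots,x)$ near the origin, where the $F_j$ are real symmetric $j$-linear maps whose complexifications satisfy
$$
\|F_j(x^1,\dots,x^j)\|_H\le C_F^j\,\|x^1\|_\theta\cdots\|x^j\|_\theta .
$$
We call $F$ *analytic* if it has order $1$.

Order $\theta$ implies order $1$. Order $1$ permits $F$ to contain as many derivatives of $q$ as $K$ does. Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3 Linear spectral geometry: Eigenvalues, spectral subspaces and the resonance index

### 3.1 Eigenvalues

The eigenvalues of $A_l$ are the roots of $P(\cdot,\mu_l)$, where $P(s,\mu)=s^2+(\alpha+\beta\mu)s+\mu$. For large $\mu$, both roots are real. The *slow root* $r^+$ and the *fast root* $r$ satisfy
$$
r^+(\mu)=-\frac1\beta+O(\mu^{-1}),\qquad r(\mu)=-\alpha-\beta\mu+\frac1\beta+O(\mu^{-1}),\qquad \partial_\alpha r=\frac{-r}{r-r^+}\to-1, \tag{4}
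$$
uniformly for bounded $\alpha$. The spectrum of $A$ consists of all roots and the point $-1/\beta$.

A root $s$ has eigenvector $(1,s/\mu)$. The two eigenvectors tend to $(1,0)$ and $(1,-\beta)$, so all but finitely many $A_l$ are diagonalizable with uniformly bounded condition numbers. In particular, $\|e^{At}\|\le Ce^{-ct}$ for $t\ge0$.

### 3.2 Spectral subspaces

Fix $\beta$ and finitely many modes. Let $I$ be the interval of $\alpha>0$ for which these modes are underdamped, and assume that $I$ is nonempty. The sum of their modal planes is a *spectral subspace* $E$ of dimension $k$. The selected modes need not be the slowest ones.

We denote the eigenvalues of $A|_E$ by $\lambda_1,\dots,\lambda_k$, and choose eigenvectors $e_1,\dots,e_k$ in conjugate pairs. For $m\in\mathbb N^k$, let
$$
s_m=\langle m,\lambda\rangle,\qquad d_m=\operatorname{dist}(s_m,\operatorname{Spect}A).
$$
Note that $c|m|\le|\operatorname{Re}s_m|\le|s_m|\le C|m|$. We call $E$ *nonresonant* if $d_m>0$ for all $|m|\ge2$. This holds for all but countably many $\alpha\in I$ (Appendix A.2).

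### 3.3 Resonance index

A *tree* for $m$ is obtained by splitting $m$ into two nonzero multi-indices, and repeating until only unit vectors remain. Let $X_m\ge0$ be weights that vanish on unit vectors. We write $S_m[X]$ for the largest total weight of the vertices of a tree for $m$. Thus
$$
S_m=X_m+\max_{m'+m''=m}(S_{m'}+S_{m''}),\qquad |m|\ge2. \tag{5}
$$

**Definition 2.** The *resonance index* of a nonresonant subspace $E$ is
$$
R_\theta(E)=\sup_m\frac{S_m[X^\theta]}{|m|},\qquad X^\theta_m=\log^+\frac{|m|^{\theta-1}}{d_m}\quad(|m|\ge2).
$$

The recursion (5) comes from Siegel's majorant method [11]. The index measures the amplification, per unit of polynomial degree, that successive near-resonances can produce. It does not depend on $F$.

## 4 Nonlinear spectral geometry: Spectral submanifolds and their uniqueness

No finite degree of smoothness distinguishes a manifold, even when $F=0$. Indeed, let $\dot z=\lambda z$ on a modal plane, and let $y$ be the coordinate belonging to a fast root $r$. Every graph $y=\mathrm{const}\cdot|z|^{r/\operatorname{Re}\lambda}$ is invariant, and the exponent can be arbitrarily large.

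**Definition 3.** An *SSM* over $E$ is a $k$-dimensional, locally forward invariant $C^\infty$ submanifold of $\mathcal X$ that is tangent to $E$ at the origin. Two SSMs are identified if they agree near the origin.

Let $\Lambda=\operatorname{diag}(\lambda_i)$. We seek a series
$$
W(z)=\sum_{i=1}^kz_ie_i+\sum_{|m|\ge2}w_mz^m \tag{6}
$$
for which $W(e^{\Lambda t}z)$ solves (3). With $w_m=e_i$ for the $i$th unit vector $m$, this requires
$$
w_m=(s_m-A)^{-1}(0,G_m),\qquad G_m=\sum_{j\ge2}\ \sum_{m^1+\dots+m^j=m}F_j(w_{m^1},\dots,w_{m^j}). \tag{7}
$$
The series is real when the coordinates $z_i$ form conjugate pairs.

**Theorem 1. [Uniqueness of SSMs]** *If $F$ is analytic and $E$ is nonresonant, then there is at most one SSM over $E$. If it exists, it has a parametrization with Taylor series (6).*

*Proof.* See Appendix A.3. ∎

An SSM is therefore strictly smoother than every other invariant manifold tangent to $E$, as the definition in [3] requires.

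## 5 Spectral submanifolds in autonomous continua

### 5.1 Main results

**Theorem 2. [Existence criterion for SSMs]** *Let $E$ be nonresonant.*

*(i) If $R_\theta(E)<\infty$ and $F$ has order $\theta$, then (6) converges in $\mathcal X$ near $z=0$ and parametrizes an analytic SSM. The corresponding series for the modal truncations of (2) converge to $W$, uniformly on a fixed polydisc.*

*(ii) If $\dim E=2$ and $R_1(E)=\infty$, then there is an analytic $F$ for which no SSM over $E$ exists.*

*Proof.* See Appendix B. ∎

**Theorem 3. [Existence for almost every damping]** *Fix $\beta$ and $E$, and let $K$ have Weyl exponent $p$. Assume one of the following:*

*(a) $2p+\theta<3$;*

*(b) $\dim E=2$ and $p+\theta<2$;*

*(c) $\dim E=2$ and $\operatorname{Spect}K$ lies in a finite union of sets $h\mathbb Z$, $h>0$.*

*Then $R_\theta(E)<\infty$ for almost every $\alpha\in I$. For these $\alpha$, every $F$ of order $\theta$ has a unique SSM over $E$, and this SSM is analytic.*

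*Proof.* See Appendix C. ∎

For $\theta=1$, both (a) and (b) reduce to $p<1$. The next theorem shows that this bound is optimal. We call $\operatorname{Spect}K$ *thick* if there is a $\kappa>0$ such that, for every $\eta>0$, the inequality
$$
\operatorname{meas}\{t\in[T,2T]:\operatorname{dist}(t,\operatorname{Spect}K)\le\eta\}\ge\kappa T \tag{8}
$$
holds for arbitrarily large $T$.

**Theorem 4. [Non-existence at and above the critical exponent]**

*(i) There is a $K$ with $N(\mu)\asymp\mu$ whose first modal plane $E$ has $R_1(E)=\infty$ whenever it is underdamped and nonresonant.*

*(ii) Let $\operatorname{Spect}K$ be thick, and let $E$ be any modal plane. There is an analytic $F$, independent of the damping, such that no SSM over $E$ exists for almost every $(\alpha,\beta)$ at which $E$ is underdamped.*

*(iii) For almost every $(\sigma_1,\sigma_2,\sigma_3)\in(0,\infty)^3$, every spectrum containing the numbers $\sigma_1\nu_1^2+\sigma_2\nu_2^2+\sigma_3\nu_3^2$, $\nu_i=1,2,\dots$, is thick. Hence (ii) applies to the Dirichlet Laplacian on almost every three-dimensional box.*

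*Proof.* See Appendix D. ∎

The nonlinearities constructed for Theorems 2(ii) and 4(ii) are nonlocal and do not derive from a potential. They show that a theorem valid for all analytic nonlinearities, like the one in [3], cannot hold in these settings.

### 5.2 Application to specific structures

Table 1 lists the conclusions for several structural models. Its last two rows use Theorem 6 below, with $\varrho$ denoting the amplitude.

| Model | $p$ | $\theta$ | Conclusion for almost every $\alpha$ |
|---|---|---|---|
| Rod or string | $1/2$ | $1$ | analytic SSM over any $E$ |
| Von Kármán plate, Airy form | $1/2$ | $1$ | analytic SSM over any $E$ |
| Von Kármán plate with in-plane inertia | $1$ | $7/8$ | analytic SSM over any $E$ |
| Sine-Gordon equation, any bounded 3D domain | $3/2$ | $1/3$ | analytic SSM if $\dim E=2$ |
| Elastic cube | case (c) | $1$ | analytic SSM if $\dim E=2$ |
| Planar elasticity | $1$ | $1$ | error $C\exp(-e^{c/\varrho})$ if $\dim E=2$ |
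| Elastic box | $3/2$ | $1$ | error $C\exp(-c(\varrho\log\varrho)^{-4})$ if $\dim E=2$ |

Table 1: Consequences of Theorems 3 and 6. The hypotheses are verified in Examples 1–4.

**Example 1.** [*Rods and strings*] Let $K$ be a positive second-order elliptic system on an interval with fixed ends, and let $H=L^2$. Let $F$ be analytic in $(q,q')$ and affine in $q''$. Since $H^1$ is an algebra contained in $L^\infty$, such an $F$ has order $1$. Theorem 3(a) applies with $p=1/2$.

**Example 2.** [*Plates of arbitrary shape*] Consider a clamped plate on a smooth, bounded planar domain. In Airy form, $K=\Delta^2$ and $F(w)=-\frac12[w,K^{-1}[w,w]]$, where $[\cdot,\cdot]$ is the von Kármán bracket. This cubic map is bounded from $H^4$ to $L^2$, and $p=1/2$.

With in-plane inertia, we have $q=(u,w)$ and $K=\operatorname{diag}(K_u,\Delta^2)$. Here $K_uu=-\operatorname{div}\mathbf Ce(u)$, where $\mathbf C$ is the elasticity tensor and $e(u)$ is the linear strain. The nonlinearity is
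$$
F=\Big(\tfrac12\operatorname{div}\mathbf C(\nabla w\otimes\nabla w),\ \operatorname{div}\big[\mathbf C\big(e(u)+\tfrac12\nabla w\otimes\nabla w\big)\nabla w\big]\Big).
$$
We choose $H=D(K_u^{1/8})\times L^2=H^{1/4}\times L^2$. The norm $\|\cdot\|_{7/8}$ then controls $u$ in $H^2$ and $w$ in $H^{7/2}$. It follows that the two components of $F$ are bounded in $H^{3/2}$ and $L^2$. Theorem 3(a) applies with $p=1$ and $\theta=7/8$.

**Example 3.** [*A semilinear three-dimensional medium*] Let $K=1-\Delta$ with Dirichlet conditions on any bounded open set in $\mathbb R^3$, and let $F=q-\sin q$. We choose $H=H_0^1$. The norm $\|\cdot\|_{1/3}$ controls $\|K^{5/6}q\|_{L^2}$. By the Gaussian bound on the heat kernel, it controls $q$ in the algebra $H^1_0\cap L^\infty$. Theorem 3(b) applies.

**Example 4.** [*Geometrically nonlinear elasticity*] Consider an isotropic St. Venant–Kirchhoff box with sliding faces. By reflection, its displacements are periodic fields whose $i$th component is odd in the $i$th coordinate and even in the others. Let $H$ be the space of such fields in $H^1$. Since $H^2$ is an algebra, the full geometric nonlinearity is analytic from $D(K)\subset H^3$ to $H$. For a cube, the pressure and shear eigenvalues lie in two sets $h\mathbb Z$, so Theorem 3(c) applies.

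For a smooth, clamped planar body, we take $H=H^{1/4}$. The nonlinearity is again analytic, because $H^{5/4}$ is an algebra in two dimensions.

## 6 Spectral submanifolds in periodically forced continua

We now add $\epsilon F_{\rm ext}(\Omega t)$ to the right-hand side of (2), where $\Omega>0$ and $F_{\rm ext}\in C^1(\mathbb T,H)$. For small $\epsilon$, the origin continues to a periodic orbit $x_\epsilon$. A *periodic SSM* is a time-periodic, locally forward invariant family of $C^\infty$ manifolds through $x_\epsilon$, tangent to the Floquet subspaces that continue $E$.

**Theorem 5. [Existence and uniqueness of periodic SSMs]** *Let $F$ be analytic, and assume $\#\{l:\mu_l\le\mu\}\le C\mu^p$ with $p<1$. Suppose that at $\alpha_0\in I$ the $\lambda_i$ are simple eigenvalues of $A$, and that*
$$
s_m+\mathrm i\nu\Omega\notin\operatorname{Spect}A
$$
*for $|m|\ge2$, $\nu\in\mathbb Z$, and for $|m|=1$, $\nu\in\mathbb Z\setminus\{0\}$.*

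*Then there are an open interval $I'\ni\alpha_0$ and an $\epsilon_0>0$ with the following property. For each $|\epsilon|<\epsilon_0$ and almost every $\alpha\in I'$, a unique periodic SSM exists, and its time slices are analytic.*

*Proof.* See Appendix E. ∎

The condition for $|m|\ge2$ excludes only countably many $\alpha_0$ (Appendix A.2). The eigenvalue bound holds for rods and for plates in Airy form.

## 7 Relevance for model reduction

### 7.1 Convergence of modal truncations

As more modes are retained, the spectral quotient of a truncated model tends to infinity. The finite-dimensional theory then gives no uniform lower bound on the size of its SSM. Theorems 2 and 3 provide such a bound, and identify the limit as the unique SSM of the continuum.

### 7.2 Optimal truncation of the expansion

Where convergence is not guaranteed, the series (6) still yields highly accurate models. Let $W^{(n)}$ denote its truncation at degree $n$.

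**Theorem 6. [Accuracy at and above the critical exponent]** *Let $\dim E=2$, let $K$ have Weyl exponent $p$, and let $F$ have order $\theta$. Assume $\chi=(p+\theta-2)/2\ge0$. Then, for almost every $\alpha\in I$,*
$$
\|w_m\|\le\big(C|m|^\chi\log|m|\big)^{|m|},\qquad |m|\ge2. \tag{9}
$$
*If $n$ is large and $|z|\le c/(n^\chi\log n)$, the solution starting at $W^{(n)}(z)$ stays within $C2^{-n}$ of $W^{(n)}(e^{\Lambda t}z)$ for all $t\ge0$.*

*Proof.* See Appendix C.2. ∎

Taking the largest admissible $n$ at amplitude $\varrho$ gives the errors in Table 1.

## 8 Conclusions

An infinite spectral quotient does not prevent the selection of a smoothest invariant manifold. Under nonresonance, there is at most one $C^\infty$ manifold, and its existence depends on how densely the overdamped eigenvalues fill the negative real axis. For rods and von Kármán plates, a unique analytic SSM exists for almost every damping. For second-order operators and general analytic nonlinearities, the critical density is that of dimension two.

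We have not decided whether the local geometric nonlinearity of a general planar or three-dimensional elastic body admits an SSM. By Theorem 4, a positive answer would require more than the Weyl bound and analyticity. Quasiperiodic forcing and the converse in Theorem 2 for several modes also remain open.

## A Linear estimates and uniqueness

### A.1 The resolvent

In mode $l$, we have $(s-A_l)^{-1}(0,1)=(\mu_l,s)/P(s,\mu_l)$. Let $|s|$ be large. For large $\mu$, we have $|P(s,\mu)|\ge\frac12|s|\,|s-r(\mu)|$.

If $|r(\mu)|\notin[|s|/2,2|s|]$, then $|s-r(\mu)|\ge c(\mu+|s|)$. Such modes, and the finitely many low modes, contribute $O(1/|s|)$. The remaining modes have $\mu\asymp|s|$, and contribute at most $C|s|^{\theta-1}/|s-r(\mu)|$ in the norm $\|\cdot\|_\theta$. Nonresonance covers the finitely many $s_m$ that are not large. Hence
$$
\|w_m\|_\theta\le Ce^{X_m^\theta}\|G_m\|,\qquad \|w_m\|\le C|m|\,e^{X_m^\theta}\|G_m\|. \tag{10}
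$$

### A.2 Typical distances to the spectrum

Let $\bar\mu\in\mathbb R^k$ list the stiffness eigenvalues belonging to $\lambda_1,\dots,\lambda_k$. Then
$$
t(m):=-\operatorname{Re}s_m=\tfrac12\big(\alpha|m|+\beta\langle m,\bar\mu\rangle\big). \tag{11}
$$
Fix $|m|\ge2$. If $-t(m)$ is the real part of a spectral point, then $t(m)=1/\beta$, or $t(m)=(\alpha+\beta\mu_l)/2$, or $P(-t(m),\mu_l)=0$. Each of the first two equations has at most one solution $\alpha$.

The third is a nontrivial polynomial equation in $\alpha$. For $|m|>2$, its leading coefficient is $|m|^2/4-|m|/2$. For $|m|=2$, it reads $\beta t(m)(\mu_l-\frac12\langle m,\bar\mu\rangle)=\mu_l$. Thus, even among real parts, resonances occur for only countably many $\alpha$.

Now let $K$ have Weyl exponent $p$, and restrict $\alpha$ to a compact subinterval of $I$. For large $|m|$, every spectral point within distance $1$ of $s_m$ is a fast root $r(\mu)$ with $\mu\asymp|m|$. By (4),
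$$
\partial_\alpha\big(t(m)+r(\mu)\big)\ge|m|/4. \tag{12}
$$
The set where $d_m<|m|^{-k-p}$ therefore has measure $O(|m|^{-k-1})$, which is summable over $\mathbb N^k$. By the Borel–Cantelli lemma, almost every $\alpha$ satisfies
$$
X^\theta_m\le C\log|m|,\qquad |m|\ge2. \tag{13}
$$

### A.3 Proof of Theorem 1

We first exclude superexponential decay, using the integral equation of Levinson [16].

**Lemma 1.** *Let $\dot y=Ay+g$ for $t\ge0$, where $\|g(t)\|\le b(t)\|y(t)\|$ and $b$ is bounded. Suppose that $y=O(e^{-\gamma t})$ for every $\gamma$. If $\int_0^\infty b$ is small enough, or if $\operatorname{Spect}K$ has arbitrarily long gaps, then $y=0$.*

*Proof.* For large $\gamma$, let $Q$ be the spectral projection onto the fast roots below $-\gamma$. Let $D\ge0$ be the distance from $-\gamma$ to $\operatorname{Re}\operatorname{Spect}A$. By Section 3.1, with $C$ independent of $\gamma$,
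$$
\|e^{At}Q\|\le Ce^{-(\gamma+D)t}\quad(t\ge0),\qquad \|e^{At}(1-Q)\|\le Ce^{-(\gamma-D)t}\quad(t\le0).
$$
The decay of $y$ permits us to write
$$
y(t)=e^{At}Qy(0)+\int_0^te^{A(t-s)}Qg(s)\,ds-\int_t^\infty e^{A(t-s)}(1-Q)g(s)\,ds .
$$
The finite number $M=\sup_te^{\gamma t}\|y(t)\|$ thus satisfies
$$
M\le C\|Qy(0)\|+CM\sup_t\int_0^\infty e^{-D|t-s|}b(s)\,ds .
$$
Under either hypothesis, the last term is at most $M/2$ along a sequence $\gamma\to\infty$. Hence $\sup_t\|y(t)\|\le2C\|Qy(0)\|$, and the right-hand side tends to zero. ∎

An SSM is a $C^\infty$ graph over $E$, so its dynamics is given by a $C^\infty$ vector field on $E$. By Sternberg's theorem [17], a $C^\infty$ flow or diffeomorphism is $C^\infty$ linearizable at a hyperbolic attracting fixed point without resonances. The SSM therefore has a $C^\infty$ parametrization $W$, with linear part $\sum z_ie_i$, for which $W(e^{\Lambda t}z)$ solves (3). Taylor expansion of the modal equations gives (7).

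The parametrizations $W_1,W_2$ of two SSMs thus have the same Taylor series. Consequently, $y(t)=W_1(e^{\Lambda t}z)-W_2(e^{\Lambda t}z)$ decays faster than any exponential. For small $z$, Lemma 1 applies with $b(t)=C|z|e^{-ct}$ and gives $W_1(z)=W_2(z)$. ∎

## B Proof of Theorem 2

### B.1 Convergence

**Lemma 2.** *Suppose that vectors $w_m$ in a normed space satisfy*
$$
\|w_m\|\le B_m:=C_0e^{X_m}\sum_{j\ge2}C_1^j\sum_{m^1+\dots+m^j=m}\|w_{m^1}\|\cdots\|w_{m^j}\|,\qquad|m|\ge2 .
$$
*Then $B_m\le C^{|m|}e^{S_m[X]}$, where $C$ depends only on $C_0$, $C_1$ and the linear coefficients.*

*Proof.* Put $B_m=\|w_m\|$ for $|m|=1$, and $a_n=\sum_{|m|=n}e^{-S_m}B_m$. By (5), we have $X_m+\sum_iS_{m^i}\le S_m$ for every decomposition above. Therefore
$$
a_n\le C_0\sum_{j\ge2}C_1^j\sum_{n_1+\dots+n_j=n}a_{n_1}\cdots a_{n_j}.
$$
The series $\sum a_nt^n$ is thus majorized by the solution of $u=a_1t+C_0C_1^2u^2/(1-C_1u)$ with $u(0)=0$. This solution is analytic by the implicit function theorem. ∎

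Applying Lemma 2 in the norm $\|\cdot\|_\theta$ and using (10), we obtain
$$
\|w_m\|\le C^{|m|}\exp S_m[X^\theta]. \tag{14}
$$
If $R_\theta(E)<\infty$, the series (6) converges and parametrizes an analytic SSM.

A modal truncation replaces $F$ by $\Pi F(\Pi\,\cdot)$, where $\Pi$ projects onto a finite set of modes that includes $E$. This preserves $C_F$, so (14) holds uniformly. By induction in (7), each coefficient tends to $w_m$ as $\Pi$ increases to the identity. Dominated convergence completes the proof of (i).

### B.2 Reduction to the diagonal for one mode

Let $E$ be the plane of mode $j$, and put $a=\alpha+\beta\mu_j$. Then $s_{(n,n)}=-na$. Off the diagonal, $|\operatorname{Im}s_m|\ge|\operatorname{Im}\lambda_1|$. Only finitely many eigenvalues are nonreal, so the off-diagonal weights $X_m^\theta$ are bounded.

For a sequence $Y_n\ge0$, define
$$
U_0=0,\qquad U_1=Y_1,\qquad U_n[Y]=Y_n+\max_{0<i<n}(U_i+U_{n-i}). \tag{15}
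$$
This is the largest weight of a binary tree with root $n$ and leaves $1$. It is nondecreasing and superadditive in $n$, and subadditive in $Y$. A bounded change in $Y$ changes it by $O(n)$. We claim that
$$
S_m[X^\theta]\le U_{\min(m_1,m_2)}[Y]+C|m|,\qquad Y_n=X^\theta_{(n,n)}. \tag{16}
$$

The term $C|m|$ accounts for the off-diagonal weights, so we may set them to zero and argue by induction. Let $m=m'+m''$, and let $n,n',n''$ be the smaller components of these multi-indices. Then $n'+n''\le n$, so $U_{n'}+U_{n''}\le U_n$. If $m=(n,n)$, then also $n',n''<n$, so $Y_n+U_{n'}+U_{n''}\le U_n$. This proves (16).

### B.3 Non-existence

Suppose that $F$ has no component along $\varphi_j$. An SSM is then a graph over a disc in the complex eigencoordinate $z$ of mode $j$, where $\dot z=\lambda_1z$. We write $z^m=z^{m_1}\bar z^{m_2}$.

**Lemma 3.** *Suppose that, on the SSM, the component of $F$ along $\varphi_l$, $l\ne j$, is a polynomial $\sum_{|m|\ge2}g_mz^m$. Then $x_l=\sum(s_m-A_l)^{-1}(0,g_m)z^m$ on the whole disc.*

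*Proof.* The difference $u$ of the two sides is $O(|z|^2)$ and satisfies $u(e^{\lambda_1t}z)=e^{A_lt}u(z)$. By nonresonance, its Taylor series vanishes. Hence $u(z)=e^{-A_lt}u(e^{\lambda_1t}z)\to0$ as $t\to\infty$. ∎

Assume $R_1(E)=\infty$. By (16), $U_n[Y]/n$ is unbounded. Let $\mathcal B$ be the set of $n\ge n_0$ with $d_{(n,n)}<\min(1,a/2)$. Here $n_0\ge2$ is so large that the spectral point nearest to $-na$ is the fast root $r_n$ of a mode $l(n)$. Different $n\in\mathcal B$ give different modes. We set $Y_n=0$ outside $\mathcal B$. This is a bounded change, so $U_n/n$ remains unbounded.

For $n\in\mathcal B$ and $l=l(n)$, the coordinate $y_n=\dot q_l-\mu_lq_l/r_n$ satisfies $\dot y_n=r_ny_n+\langle F,\varphi_l\rangle$. Let $i(n)$ attain the maximum in (15). Define real monomials recursively by $M_1=|z|^2$ and
$$
\widetilde M_n=M_{i(n)}M_{n-i(n)},\qquad M_n=\begin{cases}y_n,&n\in\mathcal B,\\ \widetilde M_n,&n\notin\mathcal B,\end{cases}
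$$
and put $F=\sum_{n\in\mathcal B}\widetilde M_n\varphi_{l(n)}$.

If $|z|^2$ is given degree $1$ and $y_n$ degree $n$, then $\widetilde M_n$ has degree $n$. These monomials are therefore distinct. The map $x\mapsto(z,\bar z,(y_n))$ is bounded into $\ell^2$, and each homogeneous part of $F$ selects distinct entries of a tensor power of this vector. Thus $F$ is analytic.

If an SSM exists, Lemma 3 and induction give $M_n=\pm e^{U_n}|z|^{2n}$ on it. The $y_n$ are uniformly bounded on a fixed disc, so $U_n\le Cn$ for $n\in\mathcal B$. For the other $n\ge2$, we have $U_n=U_{i(n)}+U_{n-i(n)}$, and $U_1=0$. Hence $U_n\le Cn$ for all $n$. This contradiction proves (ii). ∎

## C Proofs of Theorems 3 and 6

Throughout, $\alpha$ ranges over a compact subinterval of $I$. We discard the null set where $E$ is resonant or (13) fails.

### C.1 Several modes: case (a)

A *chain* is a sequence of multi-indices whose successive differences are nonzero elements of $\mathbb N^k$. For $M=2,4,8,\dots$, let $V_M$ be the largest total weight of a chain contained in the shell $M\le|m|<2M$. For any weights,
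$$
S_m\le|m|\sum_M V_M/M. \tag{17}
$$
Indeed, a tree vertex in the shell has at most one child in the shell. The vertices in the shell thus form chains lying over disjoint sets of leaves, and there are at most $|m|/M$ such chains.

We estimate $V_M$ for the weights $X^\theta$ and large $M$. Call $m$ a *hit* if $X_m^\theta>0$. By (4) and (11), each hit has an associated eigenvalue $\mu\asymp M$ with
$$
|t(m)-\alpha+1/\beta-\beta\mu|\le CM^{\theta-1}. \tag{18}
$$
Along a chain, $t(m)$ increases by at least $\beta\mu_1/2$ at each step. Each unit interval of $\mu$ therefore serves at most $C$ hits of the chain.

Fix a small $\varepsilon>0$. Call an interval $[n,n+1)$ *crowded* if it contains more than $M^{p-1+\varepsilon}$ distinct eigenvalues. There are $O(M^{1-\varepsilon})$ crowded intervals below $CM$, and they serve $O(M^{1-\varepsilon})$ hits.

List the remaining hits in order. At most $M^{1-\varepsilon}$ consecutive pairs differ by a multi-index $\nu$ with $|\nu|>M^\varepsilon$. Every other consecutive pair gives a triple $(\mu,\mu',\nu)$, with $\mu,\mu'\le CM$ in uncrowded intervals, such that
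$$
1\le|\nu|\le M^\varepsilon,\qquad |t(\nu)-\beta(\mu'-\mu)|\le CM^{\theta-1}. \tag{19}
$$
Each triple arises at most $C$ times in one chain.

Let $Z_M(\alpha)$ count all such triples. This number does not depend on the chain. There are $O(M^p)$ choices of $\mu$, then $O(M^{p-1+2\varepsilon})$ choices of $\mu'$ within distance $CM^\varepsilon$, and $O(M^{k\varepsilon})$ choices of $\nu$. Since $\partial_\alpha t(\nu)\ge1/2$, each choice satisfies (19) on a set of measure $O(M^{\theta-1})$. Hence
$$
\int Z_M\,d\alpha\le CM^{2p+\theta-2+(k+2)\varepsilon}\le CM^{1-2\varepsilon}
$$
for small $\varepsilon$, because $2p+\theta<3$.

By Markov's inequality and the Borel–Cantelli lemma, almost every $\alpha$ has $Z_M\le M^{1-\varepsilon}$ for all large dyadic $M$. Every chain in the shell then has $O(M^{1-\varepsilon})$ hits. By (13), $V_M\le CM^{1-\varepsilon}\log M$, and (17) gives $R_\theta(E)<\infty$. ∎

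### C.2 One mode: case (b) and Theorem 6

Put $\rho(n)=1$ in case (b), and $\rho(n)=n^{2\chi}(1+\log n)^2$ in the setting of Theorem 6. Then
$$
Y_n\le Y_n'+\log\rho(n),\qquad Y'_n=\log^+\frac{(2n)^{\theta-1}}{\rho(n)\,d_{(n,n)}} .
$$
For large $n$, only $O(n^p)$ distinct fast roots can contribute to $Y_n'$. Using (12) and $\int_{\mathbb R}\log^+(u/|t|)\,dt=2u$, we find
$$
\int Y_n'\,d\alpha\le Cn^{p+\theta-2}/\rho(n).
$$
In both cases, it follows that $\sum_nY'_n/n<\infty$ for almost every $\alpha$.

Induction in (15) gives $U_n[Y']\le n\sum_{i\le n}Y_i'/i$. Also, $U_n[\log\rho]\le n\log\rho(n)$, because $\rho(1)=1$ and a tree has $n-1$ inner vertices. Hence $U_n[Y]\le Cn+n\log\rho(n)$. By (14) and (16), this proves case (b) and the bound (9).

By (9), the polynomial $W^{(n)}$ is uniformly small on the complex polydisc of radius $2c/(n^\chi\log n)$, if $c$ is small. Its residual in (3) consists of the terms of degree greater than $n$ in $f\circ W^{(n)}$. Cauchy's estimates bound this residual by $C2^{-n}$ on the polydisc of half that radius.

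The difference $y(t)$ between the exact solution and $W^{(n)}(e^{\Lambda t}z)$ therefore satisfies, as long as it remains small,
$$
\|y(t)\|\le C\int_0^te^{-c(t-s)}\big(\delta\|y(s)\|+2^{-n}\big)\,ds .
$$
Here $\delta$ is the small Lipschitz constant of $f$ near the origin. Absorbing the term containing $\delta$ gives $\|y(t)\|\le C2^{-n}$. For large $n$, this bound continues to all $t\ge0$. ∎

### C.3 Arithmetic spectra: case (c)

We may take $\theta=1$. By subadditivity of $U_n$ in $Y$, it suffices to treat the weights produced by the fast roots with $\mu$ in one set $h\mathbb Z$. For almost every $\alpha$, the number $\gamma=a/(\beta h)$ satisfies $\operatorname{dist}(n\gamma,\mathbb Z)\ge cn^{-2}$ for all $n\ge1$.

Let $L$ be large. If $Y_n\ge L$, then $n\ge e^{cL}$ by (13). If also $Y_{n'}\ge L$ with $n'>n$, then (4) gives
$$
\operatorname{dist}\big((n'-n)\gamma,\mathbb Z\big)\le C(e^{-L}+1/n).
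$$
The integers with $Y_n\ge L$ are thus separated from each other, and from zero, by at least $D_L=ce^{cL}$.

We now use Siegel's counting argument [11]. In a tree with root $n$, mark the vertices of weight at least $L$. A marked vertex with at most one nearest marked descendant has at least $D_L$ leaves that lie under no marked descendant. These sets of leaves are disjoint, so there are at most $n/D_L$ such vertices. The other marked vertices are branch points of the marked forest, and hence no more numerous than its terminal vertices.

At most $2n/D_L$ vertices are therefore marked. Summing over large integers $L$ gives $U_n\le Cn$, and (16) completes the proof. ∎

## D Proof of Theorem 4

Let $E$ be the plane of mode $j$. Put $\tau=\mu_j+\alpha/\beta$ and $b=\mu_j+\beta^{-2}$. By (4),
$$
na+r(\mu)=\beta\big((n-1)\tau+b-\mu\big)+O(\mu^{-1}). \tag{20}
$$

### D.1 The critical exponent

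Let $h_i$ be a sequence in which every rational number in $[1,2]$ occurs infinitely often. Let $K$ have the simple eigenvalues
$$
\{2\}\cup\bigcup_{i\ge2}\big(h_i\mathbb Z\cap[2^i,2^{i+1})\big).
$$
Then $N(\mu)\asymp\mu$. Take $j=1$, so that $\tau>2$, and let $Y_n=X^1_{(n,n)}$.

Suppose that $R_1(E)<\infty$. Since $U_n\le S_{(n,n)}$ and $U_n$ is superadditive, $U_n/n$ has a finite limit $R$. Choose $\eta<1/4$ with $\log(1/(2\beta\eta))\ge R+1$. Choose an integer $\nu$ with $\tau/\nu\in[1,2]$. Then choose a rational $h\in[1,2]$ such that $\vartheta=|\tau-\nu h|$ is positive, much smaller than $\eta$, and so small that
$$
U_g\ge(R-\eta/6)\,g\qquad\text{for all } g\ge1/(2\vartheta).
$$

Modulo $h$, the number $(n-1)\tau+b$ moves by $\vartheta$ in a fixed direction at each step. It therefore lies within $\eta$ of $h\mathbb Z$ during runs of $\lceil\eta/\vartheta\rceil$ consecutive $n$, separated by gaps of length $g\in[1/(2\vartheta),3/\vartheta]$.

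Take a large $i$ with $h_i=h$, and consider those $n$ for which $(n-1)\tau+b\in[2^i+1,2^{i+1}-1]$. During a run, (20) gives $Y_n\ge R+1$, and hence $U_n\ge U_{n-1}+R+1$. Across a gap, we use $U_{n+g}\ge U_n+U_g$. A gap and a run together thus increase $U_n-Rn$ by at least
$$
\frac\eta\vartheta-\frac\eta6\cdot\frac3\vartheta=\frac{\eta}{2\vartheta}.
$$
There are at least $c\vartheta2^i$ runs in this range, so $U_n-Rn$ increases by at least $c2^i$ across it. This contradicts $U_n-Rn=o(n)$ and proves (i). ∎

### D.2 Thick spectra

We build many cascades of the type (1) into $F$, and use random coefficients to prevent cancellations. The use of polynomial dependence on parameters to prove divergence is related to the method of Pérez-Marco [18].

**Step 1: Choice of scales.** Enumerate the dyadic intervals $\Delta_i=[\tau_i,\tau_i+\eta_i)$ with $\eta_i\le\min(1,\tau_i/10)$. Choose $T_i$ so that (8) holds with $\eta_i$, and denote the set in (8) by $\mathcal U_i$. We also require $T_1>\mu_j+2$, $T_{i+1}\ge4T_i$, $T_i\ge\tau_i+1/\eta_i$, and
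$$
\sum_{n:\ t/n\in\Delta_i}\frac1n\ge\frac{\eta_i}{2\tau_i}\qquad\text{for all }t\ge T_i/2 .
$$
The last condition can be met because the sum tends to $\log(1+\eta_i/\tau_i)$ as $t\to\infty$.

Fix $\beta$. Let $Z_i(\tau)$ count the $n\ge2$ with $(n-1)\tau+b\in\mathcal U_i$. Once $T_i\ge2b$, we have
$$
\int_{\Delta_i}Z_i\,d\tau=\int_{\mathcal U_i-b}\ \sum_{n:\ t/n\in\Delta_i}\frac1n\,dt\ge\frac{\kappa T_i\eta_i}{2\tau_i}.
$$
Call $i$ *good* for $\tau$ if $\tau\in\Delta_i$ and $Z_i(\tau)\ge\kappa T_i/(4\tau_i)$. Since $Z_i\le2T_i/\tau_i$ on $\Delta_i$, this holds on at least a fraction $\kappa/8$ of $\Delta_i$.

For each $i_0$, the set of $\tau$ with no good index beyond $i_0$ therefore has no Lebesgue density point. Hence almost every $\tau$ has infinitely many good indices. Along them, $\eta_i\to0$ and $\tau_i\to\tau$.

**Step 2: The nonlinearity.** Let $\mathcal L_i$ be a set of modes whose eigenvalues form a maximal $\eta_i$-separated subset of $\operatorname{Spect}K\cap[T_i-1,2T_i+1]$. These sets are disjoint and do not contain $j$. We introduce two kinds of directed edges, each with an integer length $g\ge1$:

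- an edge from $l'\in\mathcal L_i$ to $l\in\mathcal L_i$ whenever $|\mu_l-\mu_{l'}-g\tau_i|\le5g\eta_i$;
- a source edge into each $l\in\mathcal L_i$ for every $g\le3T_i/\tau_i$.

To each edge $e$ of length $g$, attach a homogeneous polynomial $Q_e(x_j)$ of degree $2g$ in the two real components of $x_j$. The coefficients $\xi$ of all these polynomials are independent and uniformly distributed on $[-1,1]$. For $l\in\mathcal L_i$, define
$$
\langle F,\varphi_l\rangle=T_i^{-2}\sum_{e:\ \text{source}\to l}Q_e(x_j)+\sum_{e:\ l'\to l}Q_e(x_j)\,\mu_{l'}q_{l'} .
$$
All other components of $F$ vanish.

At most $11g$ edges of the first kind and of length $g$ enter or leave any mode. By the Schur test, the part of $F$ of degree $2g+1$ has multilinear norm at most $11g(2g+1)$. Since $|\mathcal L_i|\le4T_i^2$, the part of degree $2g$ has norm at most $(2g+1)\sum_i2/T_i$. Thus $F$ is analytic for every $\xi$, and it does not depend on $\alpha$ or $\beta$.

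**Step 3: An upper bound.** Fix a nonresonant pair $(\alpha,\beta)$ with infinitely many good indices. Let $i$ be a large good index, and write $T$, $\eta$ and $Z$ for $T_i$, $\eta_i$ and $Z_i(\tau)$. The constants below do not depend on $i$.

An edge of the first kind raises the eigenvalue by at least $g\tau_i/2$. The graph is therefore acyclic, and every path has total length at most $CT$. Solving the modal equations successively by the formula in Lemma 3 expresses each $\mu_lq_l$, $l\in\mathcal L_i$, as a polynomial in $(z,\bar z)$ of degree at most $CT$. This polynomial is a sum over the paths from the source to $l$.

Let $\Gamma_i$ be the largest modulus of a coefficient of these polynomials. If an SSM exists, then by Lemma 3 they are bounded on a fixed disc, uniformly in $i$. Bernstein's inequality for the complex growth of polynomials, followed by Cauchy's estimates, then gives
$$
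\Gamma_i\le C^T. \tag{21}
$$

**Step 4: A lower bound.** Let $n_1<\dots<n_Z$ be the integers counted by $Z$. Choose $l_t\in\mathcal L_i$ with $|(n_t-1)\tau+b-\mu_{l_t}|\le2\eta$. There is a source edge of length $n_1$ into $l_1$, and an edge of length $n_{t+1}-n_t$ from $l_t$ to $l_{t+1}$. By (20), $|P(-n_ta,\mu_{l_t})|\le C\eta\mu_{l_t}$.

Let $\mathcal P(\xi)$ be the coefficient of $|z|^{2n_Z}$ in $\mu_{l_Z}q_{l_Z}$. Partition the $\mu$ axis into half-open intervals of length $\tau_i/2$, and group the variables $\xi$ by the interval in which their edge ends. There are at most $CT$ groups. A path uses each group at most once, so $\mathcal P$ is affine in each group.

For each edge of the path just chosen, differentiate $\mathcal P$ in the direction $Q_e=|z|^{2g}$. This direction has $\ell^1$ norm at most $C^g$. At $\xi=0$, only the chosen path contributes to the resulting mixed derivative. Its modulus is
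$$
T^{-2}\prod_{t=1}^Z\frac{\mu_{l_t}}{|P(-n_ta,\mu_{l_t})|}\ge T^{-2}(C\eta)^{-Z}. \tag{22}
$$

We next use the following estimate for complex affine functions:
$$
\mathbb E\Big|a_0+\sum_{\nu\ge1}a_\nu\xi_\nu\Big|^{-1/2}\le5\Big(\max_{\nu\ge0}|a_\nu|\Big)^{-1/2}. \tag{23}
$$
If the maximum is attained at some $\nu\ge1$, this follows by integrating over $\xi_\nu$. Otherwise, we may assume $a_0>0$. The variable $\operatorname{Re}\sum a_\nu\xi_\nu$ is symmetric and unimodal, so its density on $[-3a_0/2,-a_0/2]$ is at most $1/a_0$. This interval contributes at most $2\sqrt{2/a_0}$ to the expectation, and its complement at most $\sqrt{2/a_0}$.

Apply (23) to one group at a time. If the group contains an edge of the chosen path, bound the maximum from below by the directional derivative divided by the $\ell^1$ norm of the direction. Otherwise, bound it by the value at zero. With (22), this gives
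$$
\mathbb E|\mathcal P|^{-1/2}\le C^T\eta^{Z/2}.
$$
Since $Z\ge cT$, Markov's inequality shows that $|\mathcal P|\ge C^{-T}\eta^{-cT}$ with probability at least $1-2^{-T}$.

**Step 5: Conclusion.** By the Borel–Cantelli lemma, $\Gamma_i^{1/T_i}\to\infty$ along the good indices, almost surely. This is incompatible with (21). The event is jointly measurable in $(\xi,\alpha,\beta)$. By Fubini's theorem, almost every $\xi$ gives an $F$ with no SSM for almost every admissible $(\alpha,\beta)$. This proves (ii). ∎

### D.3 Boxes

We average a pair count over the shape, as Sarnak [19] does for flat tori. Let $\sigma$ range over a compact cube in $(0,\infty)^3$, and put $\mu(\nu)=\sum\sigma_i\nu_i^2$. Let $J(n,\eta)$ count the pairs $\nu,\nu'\in\{n+1,\dots,2n\}^3$ with $|\mu(\nu)-\mu(\nu')|\le\eta$.

For $\nu\ne\nu'$, this inequality holds on a set of $\sigma$ of measure at most $C\eta/(n|\nu-\nu'|)$. Hence $\int J\,d\sigma\le C(n^3+\eta n^4)$. Two applications of Fatou's lemma show that
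$$
\liminf_{\eta=2^{-i}\to0}\ \liminf_{n\to\infty}\frac{J(n,\eta)}{\eta n^4}<\infty
$$
for almost every $\sigma$. For such $\sigma$, there are arbitrarily small $\eta$ for which $J\le C_\sigma\eta n^4$ for infinitely many $n$.

Partition the line into intervals of length $\eta$. By the Cauchy–Schwarz inequality, the values $\mu(\nu)$ occupy at least $n^6/J$ of them, with total length at least $n^2/C_\sigma$. All these values lie in $[T,4T]$, where $T=n^2\sum\sigma_i$. Thus (8) holds on $[T,2T]$ or on $[2T,4T]$, with $\kappa$ independent of $\eta$. Monotonicity in $\eta$ completes the proof of (iii). ∎

## E Proof of Theorem 5

### E.1 The formal series

Let $\mathcal Y=H^1(\mathbb T,\mathcal X_{\mathbb C})$, with angle variable $\phi$, and let $L_\alpha=A-\Omega\partial_\phi$. This operator has spectrum $\operatorname{Spect}A+\mathrm i\Omega\mathbb Z$ and satisfies $\|L_\alpha-L_{\alpha'}\|=|\alpha-\alpha'|$. By the product rule in $H^1(\mathbb T)$, the map $f$ is analytic on $\mathcal Y$.

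The implicit function theorem gives $x_\epsilon=O(\epsilon)$ in $\mathcal Y$, holomorphic for complex $\alpha$ near $\alpha_0$. Put $B=Df(x_\epsilon)=O(\epsilon)$. The $\lambda_i$ are simple, isolated eigenvalues of $L_{\alpha_0}$. They continue holomorphically, with their eigenvectors, to eigenvalues $\lambda_i(\alpha,\epsilon)$ of $L_\alpha+B$.

We now let $s_m=\langle m,\lambda(\alpha,\epsilon)\rangle$, and denote $\alpha$-derivatives by primes. On a fixed complex neighborhood of $\alpha_0$, and for small $\epsilon$, we have $|s_m'|+|s_m''|\le C|m|$. For real $\alpha$, we also have $\operatorname{Re}s_m'\le-|m|/4$.

The coefficients of $W=x_\epsilon+\sum w_m(\phi)z^m$ satisfy the analogue of (7), with $f$ expanded about $x_\epsilon$ and with $s_m-A$ replaced by
$$
\mathcal T_m(\alpha)=s_m(\alpha)-L_\alpha-B(\alpha).
$$
We estimate its inverse for $|m|\ge m_0$, where $m_0$ is large. We then shrink $I'$ and $\epsilon_0$ so that the finitely many operators with $2\le|m|<m_0$ are invertible.

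### E.2 Resolvent bounds and convergence

Fix $m$ and a real $\alpha_1\in I'$, and put $s_*=s_m(\alpha_1)$. On the disc $|\alpha-\alpha_1|\le1/|m|$, the operator $\mathcal T_m(\alpha)$ differs from $s_*-L_{\alpha_1}$ by a uniformly bounded operator.

Let $\Pi$ be the spectral projection of $L_{\alpha_1}$ onto the eigenvalues within a large fixed distance of $s_*$, and let $D$ be its rank. By Section 3.1, $\Pi$ is uniformly bounded. A Neumann series inverts the block of $\mathcal T_m$ on $\ker\Pi$, again with a uniform bound. The Schur complement $\mathcal M(\alpha)$ is a holomorphic $D\times D$ matrix satisfying
$$
\|\mathcal M\|\le C,\qquad \mathcal M^{-1}=\Pi\mathcal T_m^{-1}\Pi,\qquad \|\mathcal T_m^{-1}\|\le C(1+\|\mathcal M^{-1}\|).
$$

By the bounds on $s_m'$ and $s_m''$, there is a complex $\alpha_2$ with $|\alpha_2-\alpha_1|\le1/(100|m|)$ and $\operatorname{dist}(\operatorname{Im}s_m(\alpha_2),\Omega\mathbb Z)\ge c$. The fast roots at $\alpha_1$ are real, so $s_m(\alpha_2)-L_{\alpha_1}$ has a uniformly bounded inverse. So does $\mathcal T_m(\alpha_2)$, which differs from it by $O(|m|^{-1}+|\epsilon|)$. Therefore $|\det\mathcal M(\alpha_2)|\ge C^{-D}$, while $|\det\mathcal M|\le C^D$ on the whole disc.

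We use Cartan's estimate [20, Lecture 11]. If $g$ is holomorphic on $|\zeta|\le2eR$ and $|g(0)|=1$, then, for small $\eta>0$,
$$
\log|g(\zeta)|\ge-C\log(1/\eta)\,\log\max|g|
$$
on $|\zeta|\le R$, outside discs whose radii sum to at most $\eta R$. Apply this to $\det\mathcal M(\alpha_2+\zeta)/\det\mathcal M(\alpha_2)$ with $R=1/(10|m|)$ and $\eta=|m|^{-k-1}$. Since $\|\mathcal M^{-1}\|\le C^D/|\det\mathcal M|$, we obtain
$$
\|\mathcal T_m^{-1}\|\le C\exp(CD\log|m|)
$$
for real $\alpha$ within $1/(20|m|)$ of $\alpha_1$, outside a set of measure $O(|m|^{-k-2})$.

We cover $I'$ by $O(|m|)$ such intervals. The exceptional measures are then summable over $m$. Moreover, each $\mathcal T_m$ is invertible almost everywhere, because $\det\mathcal M\not\equiv0$. Thus, for almost every $\alpha$ and all $|m|\ge2$,
$$
\|\mathcal T_m^{-1}\|\le Ce^{X_m},\qquad X_m=C\log|m|\cdot\#\{l:|\operatorname{Re}s_m-r(\mu_l)|\le C\}.
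$$

Along a chain, $\operatorname{Re}s_m$ decreases by at least a fixed amount at each step, so each mode is counted at most $C$ times. Hence $V_M\le CM^p\log M$. Since $p<1$, inequality (17) and Lemma 2 prove convergence in $\mathcal Y$, and hence uniformly in $\phi$.

### E.3 Uniqueness

Let $\Phi$ be the period map at any fixed phase, and put $t_0=2\pi/\Omega$. For $|m|\ge2$, the number $e^{s_mt_0}$ is not an eigenvalue of $D\Phi$ at the periodic orbit. Otherwise, there would be a nonzero continuous periodic $v$ whose Fourier coefficients satisfy $(s_m+\mathrm i\nu\Omega-A)v_\nu=(Bv)_\nu$. The resolvent here is $O(1/|\nu|)$ for large $|\nu|$, so $v\in\mathcal Y$ and $\mathcal T_mv=0$. This contradicts the invertibility of $\mathcal T_m$.

By Sternberg's theorem, a time slice of any periodic SSM therefore has a $C^\infty$ parametrization $\widetilde W$ with $\Phi\circ\widetilde W=\widetilde W\circ e^{\Lambda t_0}$ and with the same linear part as $W$. A nonzero Taylor coefficient of $\widetilde W-W$ of lowest degree would be an eigenvector of the kind just excluded. The two Taylor series thus agree.

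Corresponding trajectories consequently approach each other faster than any exponential. Since $p<1$, the spectrum of $K$ has arbitrarily long gaps, and Lemma 1 gives $\widetilde W=W$. ∎

## References

[1] Shaw, S. W., and Pierre, C., Normal modes for non-linear vibratory systems. *J. Sound Vib.* **164** (1993) 85–124.

[2] Shaw, S. W., and Pierre, C., Normal modes of vibration for non-linear continuous systems. *J. Sound Vib.* **169** (1994) 319–347.

[3] Haller, G., and Ponsioen, S., Nonlinear normal modes and spectral submanifolds: existence, uniqueness and use in model reduction. *Nonlinear Dyn.* **86** (2016) 1493–1534.

[4] Cabré, X., Fontich, E., and de la Llave, R., The parameterization method for invariant manifolds I. *Indiana Univ. Math. J.* **52** (2003) 283–328.

[5] Krack, M., Weidemann, T., and Gross, J., Extended Period Motion Concept and Single Nonlinear Mode Theory: An overview. arXiv:2612.31025 (2026).

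[6] Kogelbauer, F., and Haller, G., Exact model reduction for damped-forced nonlinear beams: an infinite-dimensional analysis. arXiv:1705.06133 (2017).

[7] Buza, G., Spectral submanifolds of the Navier–Stokes equations. arXiv:2301.07898 (2023).

[8] Buza, G., and Haller, G., Spectral submanifold reduction for PDEs describing nonlinear continuum vibrations. arXiv:2607.10675 (2026).

[9] Gonzalez, J., Mireles James, J. D., and Tuncer, N., Finite element approximation of invariant manifolds by the parameterization method. arXiv:2203.03115 (2022).

[10] Kogelbauer, F., and de la Llave, R., Existence and regularity of stable resonant spectral submanifolds and linearization maps. arXiv:2609.18236 (2026).

[11] Siegel, C. L., Iteration of analytic functions. *Ann. of Math.* **43** (1942) 607–612.

[12] Zehnder, E., C. L. Siegel's linearization theorem in infinite dimensions. *Manuscripta Math.* **23** (1978) 363–371.

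[13] Nikolenko, N. V., The method of Poincaré normal forms in problems of integrability of equations of evolution type. *Russian Math. Surveys* **41**:5 (1986) 63–114.

[14] Massetti, J. E., Procesi, M., and Stolovitch, L., Invariant sets through resonant normal form for infinite dimensional holomorphic vector fields. arXiv:2511.04379 (2025).

[15] Pöschel, J., On invariant manifolds of complex analytic mappings near fixed points. *Expo. Math.* **4** (1986) 97–109.

[16] Levinson, N., The asymptotic nature of solutions of linear systems of differential equations. *Duke Math. J.* **15** (1948) 111–126.

[17] Sternberg, S., Local contractions and a theorem of Poincaré. *Amer. J. Math.* **79** (1957) 809–824.

[18] Pérez-Marco, R., Total convergence or general divergence in small divisors. *Comm. Math. Phys.* **223** (2001) 451–464.

[19] Sarnak, P., Values at integers of binary quadratic forms. In *Harmonic Analysis and Number Theory*, CMS Conf. Proc. **21**, AMS, Providence (1997) 181–203.

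[20] Levin, B. Ya., *Lectures on Entire Functions*. AMS, Providence (1996).
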